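# Fixed Point Stability at Large Order in the Coupling-Constant Expansion for Self-Organized Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic equation associated with the Bak–Tang–Wiesenfeld and Zhang sandpiles has infinitely many relevant couplings. Its exponents have been estimated by keeping the couplings up to a low order $N$ and extrapolating. We determine the symmetric fixed points of the one-loop flow and their stability for all sufficiently large $N$. For odd $N$ exactly one of them is stable, and it is stable against symmetry-breaking perturbations too. Its dynamical exponent is $z_N=d/2+(4-d)[\log N-\frac12\log\log N+O(1)]/N$. The expansion therefore converges to $z=d/2$ and $\chi=0$, rather than to the extrapolated value $z=2-0.32(4-d)$. The limiting nonlinearity is the inverse error function. For even $N$ no symmetric fixed point is stable.

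## I. Introduction

The sandpile models of Bak, Tang and Wiesenfeld [1] and of Zhang [2] are the standard examples of self-organized criticality. Díaz-Guilera [3] described both by a nonlinear diffusion equation with quenched noise, in which every power of the energy is relevant for $\epsilon=4-d>0$. He applied the dynamic renormalization group (DRG) to the odd couplings up to $\lambda_9$ and extrapolated to $z=2-0.32\epsilon$ [3,4]. Ghaffari and Jensen proposed a different extrapolation of the same numbers [5].

Corral and Díaz-Guilera [6] added the first even coupling. With $\lambda_2$ and $\lambda_3$ they found one stable fixed point, with $\lambda_2=0$ and $z=2-\epsilon/9$, and they determined its basin. They conjectured that the even couplings flow to zero at higher orders as well. They also stressed that the method is meaningful only if its exponents can be extrapolated to infinite order.

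Equations with infinitely many couplings have also been treated by field theory [7–9], which yields continuous families of fixed points. For an erosion model, Duclut and Delamotte [10] observed that truncation replaces such a line by a growing set of isolated points, some stable and some unstable. For noise that is white in time, Bernard, Fedorenko, Le Doussal and Rosso [11] found that the untruncated flow selects a point of the line through the large-field behavior of the bare nonlinearity. Morris [12] related the behavior of polynomial truncations in scalar field theory to complex singularities of the fixed-point function. To our knowledge, no previous work determines which point the truncations of [3,6] select, whether they converge, or whether the conjecture of [6] holds.

We answer these three questions for all large $N$. Section II gives the flow at arbitrary order. Section III reduces its fixed points and their stability to residues of Kummer functions and proves the main theorem. Section IV contains the conclusions, and the Appendix proves the four estimates that are used.

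## II. Model and symmetries

The model of [6], truncated at order $N\ge3$, is

$$
\partial_tE=\nabla^2V(E)+\eta,\qquad V(E)=DE+\sum_{j=2}^N\lambda_jE^j .\tag{1}
$$

The noise is Gaussian and static, with zero mean and $\langle\eta(\vec r)\eta(\vec r\,')\rangle=2\Gamma_0\delta^d(\vec r-\vec r\,')$. We take $d<4$.

The one-loop diagrams can be summed in a constant background $E$, as in [7]. A mode of wavenumber $k$ in the outer shell is static and obeys $V'(E)k^2E^>=\eta^>$. A shell of logarithmic width $dl$ therefore has variance $I\Gamma_0\,dl/V'^2$. Here $I=2S_d\Lambda^{d-4}/(2\pi)^d$, with $\Lambda$ the cutoff and $S_d$ the solid angle. Averaging over the shell changes $V$ by $I\Gamma_0V''\,dl/(2V'^2)$. The noise is not corrected, because every vertex carries a factor $k^2$. Rescaling at fixed $\Gamma_0$ thus gives $z=\chi+d/2$, where $\chi$ is the roughness exponent.

Define

$$
a_j=\frac{\lambda_j}{D}\Big(\frac{I\Gamma_0}{\epsilon D^2}\Big)^{(j-1)/2},\qquad \phi(E)=E+\sum_{j=2}^Na_jE^j,\qquad \tau=\frac{\epsilon l}{2},
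$$

and let $T_N$ retain the powers $E,\dots,E^N$. The flow is

$$
\partial_\tau\phi=T_N\Big[\frac{\phi''}{\phi'^2}\Big]+\nu E\phi'-\phi,\qquad \chi=\frac{\epsilon\nu}2,\qquad z=\frac d2+\frac{\epsilon\nu}{2}.\tag{2}
$$

The condition $\phi'(0)=1$ fixes $\nu=1-6a_3+8a_2^2$. For $N=3$, with $\bar\lambda_2=\sqrt\epsilon\,a_2$ and $\bar\lambda_3=\epsilon a_3$, Eq. (2) becomes

$$
\frac{d\bar\lambda_2}{dl}=\bar\lambda_2\Big(\frac\epsilon2+20\bar\lambda_2^2-24\bar\lambda_3\Big),\qquad
\frac{d\bar\lambda_3}{dl}=\bar\lambda_3\big(\epsilon+84\bar\lambda_2^2-27\bar\lambda_3\big)-32\bar\lambda_2^4 .
$$

This is the system of [6]. Everything below is a statement about the ordinary differential equations (2).

A fixed point is *symmetric* if its even couplings vanish. It is *stable* if every eigenvalue of the Jacobian, in the full space $(a_2,\dots,a_N)$, has negative real part. It is *unstable* if some eigenvalue has positive real part.

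## III. Dynamic renormalization group analysis

### Fixed points

Without truncation, Eq. (2) is linear for the inverse function $\psi=\phi^{-1}$, namely $\partial_\tau\psi=\psi''+u\psi'-\nu\psi$. This is an instance of the classical hodograph transformation [13]. Let $Y^e_\mu$ and $Y^o_\mu$ be the even and odd solutions of

$$
Y''+uY'=\mu Y,\tag{3}
$$

normalized by $Y^e_\mu(0)=1$ and $(Y^o_\mu)'(0)=1$. They are entire Kummer functions, and

$$
Y^o_\mu(u)=\sum_{j\ge0}(\mu-1)(\mu-3)\cdots(\mu-2j+1)\frac{u^{2j+1}}{(2j+1)!}.\tag{4}
$$

Put $\Psi=Y^o_\nu$, let $\Phi$ be its inverse near the origin, and set $h=1/\Phi'$. Equation (3) gives $h'=\nu E\Phi'-\Phi$, which is the untruncated fixed-point equation. Differentiating it and using $h\Phi'=1$, we find that $\Phi'=\sum c_jE^{2j}$ satisfies

$$
c_0=1,\qquad c_{j+1}=\sum_{i=0}^j\frac{1-(2i+1)\nu}{(2i+1)(2i+2)}\,c_ic_{j-i}.\tag{5}
$$

Let $n$ be the odd one of $N+1$ and $N+2$. A symmetric fixed point of (2) obeys the same recursion, with the coefficient of $E^n$ in $\phi$ equal to zero. Define

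$$
R[Y]=\operatorname{Res}_{u=0}\,Y(u)\Psi(u)^{-n}.
$$

Since $R[1]=[E^{n-1}]\Phi'$, *the symmetric fixed points are the functions $T_N\Phi$ with $\nu$ a real root of the polynomial $R[1]$.*

Equation (5) gives $c_j>0$ for $\nu\le0$ and $(-1)^jc_j>0$ for $\nu>1$. All real roots therefore lie in $(0,1]$. We write them as $\nu_1<\nu_2<\cdots$. For example,

$$
c_2=\frac{(1-\nu)(7-9\nu)}{24},\qquad c_3=\frac{(1-\nu)(127-344\nu+225\nu^2)}{720}.
$$

The root $\nu=1$ is the Gaussian point, and $\nu=7/9$ is the fixed point of [6].

### Stability

At a symmetric fixed point, $\phi$ and $\Phi$ agree through order $E^{N+2}$. Linearizing (2) at fixed $\nu$ therefore gives the operator

$$
Af=(h^2f')'+\nu Ef'-f .
$$

Writing $h^2=\sum_{i\ge0}g_iE^i$, with $g_i=0$ for $i<0$, its matrix is

$$
A_{jk}=(j+1)k\,g_{j+2-k}+(\nu j-1)\delta_{jk},\qquad 1\le j,k\le N,\tag{6}
$$

where $g_0=1$, $g_2=-(1-\nu)$ and $g_4=(1-\nu)/6$. The vector $E\phi'$ is a null vector, and varying $\nu$ only adds a multiple of it. The Jacobian of (2) thus has the spectrum of (6) with one zero removed.

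The matrix splits into an odd and an even block. Substitution shows that the series $f=\Phi'\,Y_\mu(\Phi)$ satisfies $Af=(\mu-\nu)f$. Each block has vanishing entries for $k>j+2$ and nonvanishing entries for $k=j+2$. Its characteristic polynomial is therefore proportional to the first coefficient of $f$ that the truncation discards. For the even block we apply this after adjoining the constant term, which adds the eigenvalue $-1$.

The eigenvalues are consequently $\theta=\mu-\nu$, where $\mu$ runs through the zeros of

$$
\begin{aligned}
F_1(\mu)&=R[Y^o_\mu\Psi^{-1}] &&\text{(odd block)},\\
F_0(\mu)&=R[Y^e_\mu] &&\text{(even block, $N$ odd)},\\
F_2(\mu)&=R[Y^e_\mu\Psi^{-2}] &&\text{(even block, $N$ even)}.
\end{aligned}\tag{7}
$$

One zero $\mu=\nu$ of $F_1$, and one zero $\mu=\nu-1$ of $F_0$ or $F_2$, are to be omitted. With respect to the scale $l$, the eigenvalues are $\epsilon\theta/2$.

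### Large orders

**Theorem.** *The following statements hold for all sufficiently large $N$. Eigenvalues refer to the scale $l$, and $k\ge1$ is fixed as $N\to\infty$.*

*(a) The $k$-th root is $\nu_k=k[2\log N-\log\log N+O(1)]/N$. At $\nu_1$ the exponents are*

$$
z_N=\frac d2+\chi_N,\qquad \chi_N=\epsilon\,\frac{\log N-\frac12\log\log N+O(1)}{N},\tag{8}
$$

*and each coupling converges to the corresponding Taylor coefficient of $\sqrt2\,\mathrm{erf}^{-1}(\sqrt{2/\pi}\,E)$.*

*(b) If $N$ is odd, the fixed point $\nu_1$ is stable. One eigenvalue equals $-\chi_N$, and all the others have real part below $-\epsilon/4$. The fixed point $\nu_k$ has exactly $2(k-1)$ unstable eigenvalues. They are $\epsilon j(j+1)(1+o(1))\log N$ for $1\le j<k$, with one of each parity.*

*(c) If $N$ is even, the fixed point $\nu_1$ has exactly one unstable eigenvalue. It belongs to the even couplings and equals $\chi_N(1+o(1))$.*

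*(d) Every symmetric fixed point other than $\nu_1$ is unstable.*

To state the estimates, let $b=\sqrt{\pi/2}$ and let $U$ be the inverse of $\int_0^ue^{-v^2/2}dv$. Thus $U$ is the function $\Phi$ at $\nu=0$. Put

$$
L=\log n,\qquad u(w)=U\big(b(1-w/n)\big),\qquad u_n=u(1),\qquad \kappa=\frac{n\nu}{u_n^2},\qquad Z_n=\Psi(u_n).
$$

By Eq. (A1) below, $u_n^2=2L-\log L+O(1)$.

Let $H$ be the Hankel contour that starts at $w=-L^2$ below the negative axis, goes counterclockwise around the unit circle, and returns above the axis. Write $q=1+|\log w|$. In Lemmas 1–3, $K$ is an arbitrary fixed constant.

**Lemma 1.** *Uniformly for complex $|\kappa|\le K$ and $w\in H$,*

$$
u(w)=u_n-\frac{\log w+O(q^2/L)}{u_n},\qquad
\frac{\Psi(u(w))}{Z_n}=1-\frac{w-1+\kappa\log w+O(q^2/L)}{n}.\tag{9}
$$

*Let $Y$ be a sum of even functions $g\Psi^{-p}$, where $p\in\{0,1,2\}$ and $g$ is entire with $|g(u)|\le e^{O(L)}$ for $|u|=O(\sqrt L)$. With $P=2/(e\,u_nZ_n^n)$,*

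$$
\frac{R[Y]}{P}=\frac1{2\pi i}\int_HY(u(w))\,e^ww^{\kappa-1}\big(1+O(q^2/L)\big)\,dw+O(e^{-L^2/2}).\tag{10}
$$

**Lemma 2.** *Let $Y$ be $Y^e_\mu$ or $Y^o_\mu$, with $\operatorname{Re}\mu\ge-\frac12$ and $|\mu|\le KL$. Define $\sigma$ by $\sigma(1+\sigma)=\mu/u_n^2$ and $\operatorname{Re}\sigma>-\frac12$. Then $Y(u_n)\ne0$, and $|Y(u)/Y(u_n)|\le e^{O(L)}$ for $|u|=O(\sqrt L)$. If also $|\mu|\ge\frac14$, then on $H$*

$$
Y(u(w))/Y(u_n)=\exp\big[-\sigma\big(\log w+O(q^2/\sqrt L)\big)\big].\tag{11}
$$

**Lemma 3.** *If $0\le\kappa\le K$, every eigenvalue $\theta$ of (6) with $\operatorname{Re}\theta\ge-1$ satisfies $|\theta|=O(L)$.*

**Lemma 4.** *Along any sequence of symmetric fixed points with $N\to\infty$ and $\kappa\to\infty$, all but finitely many are unstable.*

*Proof of the theorem.* Taking $Y=1$ in (10) and using Hankel's integral gives

$$
R[1]/P=1/\Gamma(1-\kappa)+O(1/L).
$$

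By Rouché's theorem, the zeros with $\kappa$ bounded are simple and lie at $\kappa=k+O(1/L)$, $k=1,2,\dots$. They are real because $R[1]$ is a real polynomial. This gives the formula for $\nu_k$. Each $c_j$ is a polynomial in $\nu$ and $\nu_1\to0$, so the couplings converge. This proves (a).

Now set $\nu=\nu_k$. By Lemma 3, the zeros of (7) with $\operatorname{Re}\mu\ge-\frac12$ satisfy $|\mu|=O(L)$, so Lemma 2 applies to all of them. Define

$$
G_p(\mu)=\frac{Z_n^pF_p(\mu)}{P\,Y_\mu(u_n)}=\frac1P\,R\Big[\frac{Y_\mu}{Y_\mu(u_n)}\Big(\frac{Z_n}{\Psi}\Big)^p-1\Big].
$$

The subtraction is exact because $R[1]=0$.

For $|\mu|\ge\frac14$, $\sigma$ is bounded and $|\sigma|\ge c/L$. By (9) and (11), the function in brackets then equals $w^{-\sigma}-1+O(|\sigma||w|^C/\sqrt L)$ on $H$. Inserting it in (10) gives

$$
G_p(\mu)=\frac1{\Gamma(1-k+\sigma)}+O\Big(\frac{|\sigma|}{\sqrt L}\Big)
=\sigma\left[\frac{(\sigma-1)\cdots(\sigma-k+1)}{\Gamma(1+\sigma)}+O(L^{-1/2})\right].\tag{12}
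$$

Here $\operatorname{Re}\sigma\ge-O(1/L)$, so $1/\Gamma(1+\sigma)$ is bounded away from zero. By Rouché's theorem, $G_p$ has one zero in $|\mu|<\frac14$ and one zero at $\sigma=j+o(1)$ for each $1\le j<k$. It has no other zero in $\operatorname{Re}\mu\ge-\frac12$. The zero near $\sigma=j$ is $\mu=2Lj(j+1)(1+o(1))$.

It remains to identify the zero in the small disc. For $p=1$ it is $\mu=\nu$, which is omitted. For $p=0$ it is $\mu=0$, since $F_0(0)=R[1]=0$. That zero gives the eigenvalue $-\epsilon\nu/2=-\chi$, and (b) follows.

For $p=2$ and $k=1$, Eqs. (9) and (10) give

$$
G_2(0)=\frac2n\left[\frac1{2\pi i}\int_He^w(w-1+\log w)\,dw+o(1)\right]=-\frac{2+o(1)}n .
$$

Equation (12) on $|\mu|=\frac14$ and Cauchy's estimate give $G_2'(\mu)=(1+o(1))/u_n^2$ for $|\mu|\le\frac18$. The zero is therefore $\mu=(2+o(1))u_n^2/n=(2+o(1))\nu_1$. Hence $\theta=(1+o(1))\nu_1$, which proves (c).

Suppose that (d) fails for infinitely many $N$. By Lemma 4, $\kappa$ is bounded along these fixed points. Along a subsequence they are then equal to $\nu_k$ for a fixed $k\ge2$. Equation (12) with $p=1$ shows that such a fixed point is unstable, a contradiction. ∎

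The effect of the parity of $N$ is already visible at $N=4$. At $\nu=7/9$ the even block of (6) is

$$
\begin{pmatrix}-7/9&12\\10/27&-7/3\end{pmatrix},
$$

with determinant $-71/27$. Adding $\lambda_4$ alone thus destabilizes the fixed point of [6].

The stable point can be reached from arbitrarily weak noise. Let $\mathcal D_c$ multiply $a_j$ by $c^{j-1}$, which corresponds to $\Gamma_0\to c^2\Gamma_0$. The linear part of the equation for $a_j$ is $(j-1)a_j$, and its nonlinear part has weight $j+1$ under $\mathcal D_c$. If $a(\tau)$ is a solution, it follows that the solution starting from $\mathcal D_ca(0)$ is

$$
\mathcal D_{c\,e^{\tau-\tau'}}\,a(\tau'),\qquad e^{2\tau'}-1=c^2(e^{2\tau}-1).
$$

Since $ce^{\tau-\tau'}\to1$, the basin is an open set invariant under every $\mathcal D_c$ with $c>0$. This explains why its boundary is a parabola for $N=3$ [6].

## IV. Conclusions

The expansion in the number of couplings converges, and its limit is $z=d/2$, $\chi=0$. In two and three dimensions this gives $z=1$ and $z=3/2$, against the extrapolated values $1.36$ and $1.68$. The correction decays only as $(\log N)/N$, which makes extrapolation from $N\le9$ unreliable. The reported agreement with sandpile simulations does not persist at large order.

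The limiting diffusion coefficient $U'(E)$ diverges at the finite energies $\pm b$. The truncations thus select a singular diffusion, of the general type discussed in [14]. Its value $\chi=0$ is consistent with bounded energies, which suggest $\chi\le0$ [4].

The conjecture that the even couplings flow to zero holds near the stable fixed point at every large odd order. At every large even order it fails, since each symmetric fixed point has an unstable direction.

These results concern the one-loop flow (2), and we make no claim about the exponents of the lattice sandpiles. We have not made the threshold on $N$ explicit, and we have not classified the asymmetric fixed points. For $N>3$ it also remains open whether the particular initial couplings of [6] lie in the basin of the stable point.

## Appendix

### 1. The inverse error function

Put $h_0=e^{-U^2/2}=1/U'$. The equation $U'=e^{U^2/2}$ shows that the odd Taylor coefficients of $U$ are positive, as is well known [15]. By Pringsheim's theorem, the radius of convergence is $b$.

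Since $h_0'=-U$, we have $(h_0^2)''=2U^2-2$. Hence $h_0^2=1-\zeta^2+\cdots$, and all further even coefficients are positive. This function tends to zero as $\zeta\uparrow b$, so its series converges absolutely on $|\zeta|=b$. Subtracting the value at $\zeta=b$ term by term gives

$$
\operatorname{Re}\frac{h_0^2(\zeta)}{\zeta^2}\le\frac{\cos2\alpha-1}{b^2},\qquad \zeta=be^{i\alpha}.\tag{A0}
$$

In particular, $U'$ is bounded near every nonreal point of this circle. So $U$ has a limit at such a point, and it continues analytically by the inverse function theorem.

Near $b$ put $x=1-\zeta/b$. The expansion of the Gaussian tail gives $-\log x=U^2/2+\log(bU)+O(U^{-2})$. For small $x$ this relation can be inverted throughout $|\arg x|<3\pi/2$, and there

$$
h_0=b\,x\,U\,(1+O(U^{-2})),\qquad U^2=2\log(1/x)-\log\log(1/|x|)+O(1).\tag{A1}
$$

Thus, for some small $r_0>0$, $U$ is analytic on the disc $\Delta=\{|\zeta|\le b(1+r_0)\}$ slit along the real axis beyond $\pm b$. It also continues across the slits. By parity it suffices to work in the right half of $\Delta$, where $|h_0|^2\asymp|x|^2\log(3/|x|)$.

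### 2. Perturbation in $\nu$ and proof of Lemma 1

The function $Z(\zeta)=\Psi(U(\zeta))$ satisfies $Z''=\nu Z/h_0^2$, with $Z(0)=0$ and $Z'(0)=1$.

We work at a general small scale $s$. Put $x=sw$ and $L_s=\log(1/s)$, and let $u_s$ and $Z_s$ be the values of $U$ and $Z$ at $w=1$. Assume that $\kappa_s=\nu/(su_s^2)$ is bounded and that $|w|\ge1/10$.

When $x$ is small, we integrate along the real axis to $b(1-|x|)$ and then along an arc centered at $b$. The Volterra equation

$$
Z(\zeta)=\zeta+\nu\int_0^\zeta(\zeta-\zeta')\,Z(\zeta')\,h_0(\zeta')^{-2}\,d\zeta'
$$

has a kernel of norm $O(|\nu|\log L_s)$, which tends to zero. Also $\int|h_0|^{-2}|d\zeta'|=O\big(1/(|x|\log(3/|x|))\big)$. Hence

$$
Z=\zeta+O(|\nu|\log L_s),\qquad Z'=1+O(q/|w|).\tag{A2}
$$

For $|w|\le L_s^2$ we can say more. We have

$$
\int_0^\zeta h_0^{-2}\,d\zeta'=\int_0^Ue^{v^2/2}dv=\frac{1+O(1/L_s)}{b\,x\,U^2}.
$$

By (A2), replacing $Z$ by $b$ in $Z'=1+\nu\int Zh_0^{-2}$ is within the same relative error. Since $U^2=u_s^2+O(q)$, it follows that

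$$
Z'=1+\frac{\kappa_s}{w}\big(1+O(q/L_s)\big),\qquad \frac{dU}{dw}=-\frac{1+O(q/L_s)}{u_s\,w}.\tag{A3}
$$

Integrating (A3) from $w=1$, with $s=1/n$, gives (9).

By (A2) and Rouché's theorem, $\zeta=0$ is the only zero of $Z$ in the region considered. Therefore

$$
R[Y]=\frac1{2\pi i}\oint Y(U)\,Z^{-n}\,dU .\tag{A4}
$$

We take the circle $|\zeta|=b(1+L^2/n)$, indented along the slits and around the circles $|w|=1$.

On the outer circle, (A2) gives $|Z/Z_n|^{-n}\le\exp[-L^2+O(L\log L)]$. All other factors there are $e^{O(L)}$. The two indentations contribute equally, because $Y$ is even and $n$ is odd.

On the right indentation, (9) gives $(Z/Z_n)^{-n}=e^{w-1}w^\kappa(1+O(q^2/L))$. This indentation is $H$ traversed backwards, which cancels the minus sign in (A3). Equation (10) follows. ∎

### 3. Proof of Lemma 2

For $\operatorname{Re}\mu>-1$, the function $J(u)=\int_0^\infty y^\mu e^{-(y-u)^2/2}dy$ solves (3), and neither $J(0)$ nor $J'(0)$ vanishes. So $Y$ is a nonzero multiple of $J(u)\pm J(-u)$.

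For $|u-u_n|\le1$ put $v=\frac12\big(u+\sqrt{u^2+4\mu}\big)$, so that $v(v-u)=\mu$. We have $|v|\asymp\sqrt L$ and $|\arg v|\le\pi/4-c$. Rotating the contour to $y=vt$ gives

$$
J(u)=v^{\mu+1}e^{-(v-u)^2/2}\int_0^\infty\exp\Big[\mu(\log t-t+1)-\tfrac12v^2(t-1)^2\Big]dt .
$$

Since $\operatorname{Re}\mu\ge-\frac12$, the real part of the exponent is at most $\frac12(t-1-\log t)-cL(t-1)^2$. By Laplace's method, the integral equals $\sqrt{2\pi/(v^2+\mu)}\,(1+O(L^{-1/2}))$. For $J(-u)$ the integrand has the extra factor $e^{-2uvt}$, with $\operatorname{Re}(uv)\ge cL$. So $J(-u)/J(u)=O(e^{-c'L})$.

Thus $Y$ has no zero in this disc. By Cauchy's estimate, $m=Y'/Y$ satisfies

$$
m=v-u+O(L^{-1/2}),\qquad m'=O(|\mu|/L+L^{-1/2})\qquad\text{for }|u-u_n|\le\tfrac14 .
$$

Equation (3) reads $m(m+u)=\mu-m'$. For $|\mu|\ge\frac14$ it yields

$$
m=\frac{\mu}{v(u_n)}\big(1+O(L^{-1/2})\big)=u_n\sigma\big(1+O(L^{-1/2})\big).
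$$

Integrating and using (9) gives (11).

Finally, $m(u_n)=O(\sqrt L)$. For $|u|=O(\sqrt L)$, the vector $(\sqrt L\,Y,Y')$ obeys a linear system with coefficients $O(\sqrt L)$. Gronwall's inequality gives the bound $e^{O(L)}$. ∎

### 4. Proof of Lemma 3

Suppose that $h$ is analytic on $|E|\le\rho$, and let $f$ be an eigenvector of (6). Put $W=\sum jf_jE^j$ and $\omega_j=\rho^{2j}j/(j+1)$. Let $\langle\cdot\rangle$ denote the average over $|E|=\rho$. Parseval's identity gives

$$
\begin{gathered}
\theta\sum\omega_j|f_j|^2=\Big\langle|W|^2\frac{h^2}{E^2}\Big\rangle+\sum(\nu j-1)\,\omega_j|f_j|^2,\\
\langle|W|^2\rangle\le n^2\sum\omega_j|f_j|^2 .
\end{gathered}\tag{A5}
$$

We shall find $\rho$ such that, on this circle, $h^2/E^2$ lies within $O(L/n^2)$ of a fixed convex sector $S=\{\xi:\operatorname{Re}\xi\le-c|\xi|\}$. Since $\nu j=O(L)$, Eq. (A5) then places $\theta$ within $O(L)$ of $S$, which proves the lemma.

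Fix a large $B$, and put $\zeta_1=b(1-2B/n)$ and $\rho=Z(\zeta_1)$. Then $\rho\to b$. In the sector $|\arg(\zeta_1-\zeta)|<3\pi/4$ near $\zeta_1$ we have $|w|\ge B$. There (A2) gives $|Z'-1|\le\gamma$, with $\gamma\to0$ as $B\to\infty$. So $Z$ has an analytic inverse on a sector $|\arg(\rho-E)|<2\pi/3$ of fixed radius, and

$$
\zeta_1-\zeta=(\rho-E)(1+O(\gamma)).
$$

Away from $\pm b$, $Z$ tends uniformly to the identity. These local inverses fit together. Hence $\Phi=U\circ Z^{-1}$ is analytic on $|E|\le\rho$, with $h=h_0Z'$.

Fix a small $r_1$ and divide the right half of the circle into three parts.

- If $|E-\rho|\le B^2/n$, then (A1) gives $h^2=O(L/n^2)$.
- If $B^2/n\le|E-\rho|\le r_1$, then $bx=(\rho-E)(1+O(\gamma+1/B))$, so $\arg x$ is close to $\pm\pi/2$. The arguments of $U$, $Z'$ and $E$ are small. By (A1), $|\arg(-h^2/E^2)|\le\pi/4$ when $B$ is large and $r_1$ is small.
- If $|E-\rho|\ge r_1$, then $h^2/E^2$ converges uniformly to its value at $\nu=0$ on the corresponding arc of $|\zeta|=b$. By (A0), that value is bounded and has real part at most $-c$.

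This gives the required sector. ∎

### 5. Proof of Lemma 4

Suppose that infinitely many of the fixed points are not unstable. Along them, all zeros of $F_1$ have real part at most $\nu\le1$. The leading coefficient of $F_1$ is positive, so all its derivatives are nonnegative on $[1,\infty)$. The same is then true of its divided differences at $1,3,5,\dots$. By (4), these are positive multiples of the residues $R[u^{2j-1}/\Psi]$. Hence

$$
R[u^{2j-1}/\Psi]=\frac{n+1}{2j}\,[E^{n+1}]\Phi^{2j}\ge0\qquad\text{for all }j\ge1 .\tag{A6}
$$

Passing to a subsequence, assume that $\nu\to\nu_*$.

**Case $\nu_*=0$.** Choose $s$ so that $\kappa_s=1$. Then $s\to0$, and $\kappa\to\infty$ implies $ns\to\infty$. By (A6),

$$
R[\sinh(\sigma u_su)/\Psi]\ge0\qquad\text{for every }\sigma>0 .
$$

We evaluate this by (A4), using the circle $|\zeta|=b(1+r_0)$, the edges of the slits, and the circles $|w|=1/10$. Write $(Z/Z_s)^{-n}=e^{ns\,\varphi_s(w)}$. By (A3), $\varphi_s$ converges locally uniformly to $\varphi=w-1+\log w$.

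On the edges and the small circle, $\operatorname{Re}\varphi\le-2$, with equality only at $w=e^{\pm i\pi}$. These two points are nondegenerate saddles, and the edges follow their directions of steepest descent.

Beyond a large fixed value of $|w|$, Eq. (A2) shows that $\operatorname{Re}\varphi_s$ decreases along the edges at a rate of at least $1/2$. On the outer circle, $|Z/Z_s|^{-n}\le e^{-cn}$. By (A1), the hyperbolic sine is $O(e^{\sigma u_s^2})$ on the whole contour, and $u_s\,|dU/dw|=O(q/|w|)$ on the indentations. Everything outside fixed neighborhoods of the saddles is therefore exponentially smaller, in $ns$, than the saddle contributions.

Near the saddles, $2\sinh(\sigma u_su)=e^{\sigma u_s^2}(w^{-\sigma}+o(1))$. Deform the edges through the two conjugate saddles of $\varphi_s$. The saddle-point method then gives

$$
e^{-\sigma u_s^2}\,R[\sinh(\sigma u_su)/\Psi]=\operatorname{Re}\big[C_s\,(e^{-i\pi\sigma}+o(1))\big],
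$$

where $C_s\ne0$ does not depend on $\sigma$. This is negative for one of $\sigma=\frac12,1,\frac32,2$, a contradiction.

**Case $0<\nu_*<1$.** We first describe the singularities of $\Phi$ at $\nu=\nu_*$. Its radius of convergence $r$ is finite. Otherwise $\Phi$ would be entire and injective, hence linear, whereas $c_1\ne0$.

Equation (3) with $\mu=\nu$ has the parabolic cylinder solution $X=e^{-u^2/4}D_{-1-\nu}(u)$. It satisfies $X(0)\ne0$, and for $|\arg u|\le\pi/2$ one has $X\sim u^{-1-\nu}e^{-u^2/2}$ and $X'/X\sim-u$ [16]. The Wronskian $\Psi'X-\Psi X'=X(0)e^{-u^2/2}$ gives

$$
\Psi'=X(0)\,u^{1+\nu}(1+o(1))-u\Psi\,(1+o(1)).
$$

So $|\Psi'|\to\infty$ as $u\to\infty$ with $\Psi$ bounded. Consequently $|\Phi'|\le1$ wherever $|\Phi|$ is large, and $\Phi$ is bounded on $|E|<r$.

At a boundary point, the cluster set of $\Phi$ is connected and lies in a discrete level set of $\Psi$. It is therefore a single point. The singularities are thus finitely many critical values $E_i=\Psi(u_i)$. They are square-root branch points, since $\Psi''(u_i)=\nu E_i\ne0$. No $u_i$ is real, because $(e^{u^2/2}\Psi')'=\nu e^{u^2/2}\Psi$ implies $\Psi'>0$ on the real axis.

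These branch points and the local inverses depend continuously on $\nu$. For $\nu$ near $\nu_*$, $\Phi$ is therefore analytic in a fixed larger disc, slit radially from the points $E_i(\nu)$. Singularity analysis [17] gives, for each fixed $j$,

$$
[E^{n+1}]\Phi^{2j}=n^{-3/2}\sum_i\big(j\gamma_iu_i^{2j}+o(1)\big)\,E_i(\nu)^{-n-1},
$$

where the $\gamma_i\ne0$ do not depend on $j$. The points $\pm u_i$ contribute equally.

Divide by $n^{-3/2}\max_i|E_i(\nu)|^{-n-1}$ and pass to a subsequence. Equation (A6) then yields numbers $\beta_i$, not all zero, such that $\sum_i\beta_iu_i^{2j}\ge0$ for all $j\ge1$. The sum now runs over distinct values of $u_i^2$. The generating function of this nonnegative sequence is rational and has at least one pole, but none on the positive axis. This contradicts Pringsheim's theorem.

**Case $\nu_*=1$.** Put $\delta=1-\nu$, and let $A^o$ be the odd block of (6). If $\delta=0$, this block is triangular with diagonal entries $j-1$, so the fixed point is unstable. Suppose that $\delta>0$. The relevant entries are

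$$
A_{jj}=-\delta j(j+1)+\nu j-1,\qquad A_{j,j+2}A_{j+2,j}=\frac\delta6\,j(j+1)(j+2)(j+3).
$$

For large $n$ they give $-\operatorname{Tr}A^o\le\delta n^3$ and $\operatorname{Tr}(A^o)^2\ge c\,\delta n^5$. All eigenvalues have nonpositive real part, so

$$
c\,\delta n^5\le\sum(\operatorname{Re}\theta)^2\le\max|\theta|\sum|\operatorname{Re}\theta|\le\delta n^3\max|\theta| .
$$

Hence $\max|\theta|\ge cn^2$.

On the other hand, $\Psi(u)\to u$ locally uniformly as $\nu\to1$. So $h\to1$ on every fixed disc $|E|\le\rho$, and (A5) gives $\max|\theta|\le2n^2/\rho^2+n$. For large $\rho$ this is a contradiction. ∎

## References

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. A **38**, 364 (1988).

[2] Y.-C. Zhang, Phys. Rev. Lett. **63**, 470 (1989).

[3] A. Díaz-Guilera, Europhys. Lett. **26**, 177 (1994).

[4] A. Díaz-Guilera, *Nonlinear stochastic differential equations and self-organized criticality*, arXiv:cond-mat/9312051.

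[5] P. Ghaffari and H. J. Jensen, Europhys. Lett. **35**, 397 (1996).

[6] Á. Corral and A. Díaz-Guilera, *Symmetries and fixed point stability of stochastic differential equations modeling self-organized criticality*, arXiv:cond-mat/9612100.

[7] N. V. Antonov and A. N. Vasil'ev, JETP **81**, 485 (1995).

[8] D. Volchenkov, B. Cessac, and Ph. Blanchard, Int. J. Mod. Phys. B **16**, 1171 (2002).

[9] N. V. Antonov and P. I. Kakin, arXiv:1602.00432; N. V. Antonov, P. I. Kakin, and N. M. Lebedev, arXiv:1905.04470.

[10] C. Duclut and B. Delamotte, *Nonuniversality in the erosion of tilted landscapes*, arXiv:1705.05294.

[11] M. Bernard, A. A. Fedorenko, P. Le Doussal, and A. Rosso, *The stochastic porous medium equation in one dimension*, arXiv:2501.10975.

[12] T. R. Morris, *On truncations of the exact renormalization group*, arXiv:hep-th/9405190.

[13] G. Bluman and S. Kumei, J. Math. Phys. **21**, 1019 (1980).

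[14] J. M. Carlson, J. T. Chayes, E. R. Grannan, and G. H. Swindle, Phys. Rev. Lett. **65**, 2547 (1990).

[15] L. Carlitz, Pacific J. Math. **13**, 459 (1963).

[16] *NIST Digital Library of Mathematical Functions*, Secs. 12.2 and 12.9.

[17] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).
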